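\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Julia--Wolff--Carath\'eodory theorem in arbitrary type]{The Julia--Wolff--Carath\'eodory theorem in convex domains of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Julia--Wolff--Carath\'eodory theorem for holomorphic maps between convex domains, with no assumption on the type and no smoothness of the boundary. We only require a pointwise Dini condition at the two boundary points involved. This condition holds at every point of a $C^{1,\varepsilon}$ boundary and at almost every point of an arbitrary convex boundary, and it cannot be dropped. The little-$o$ estimates for the mixed normal--tangential entries of the Jacobian matrix, due to Rudin in the ball and to Arosio and Fiacchi in convex domains of finite type, are replaced by summability estimates valid for every type. At points of finite type these are strictly stronger than the known estimates, and they are optimal. We also show that the little-$o$ estimates themselves can fail in smooth strictly convex domains, and that one of them characterizes finite type.
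\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic self-map of the unit disc $\D$ such that the quotient $(1-|f(z)|)/(1-|z|)$ has finite lower limit at a point $\xi\in\partial\D$. By the Julia--Wolff--Carath\'eodory theorem, $f$ and $f'$ have non-tangential limits at $\xi$, and the modulus of the second one is that lower limit.

In several variables the derivative is a matrix, and its entries have different orders of growth. Rudin \cite{Rudin} determined these orders for maps between balls. Abate extended his theorem to strongly convex and strongly pseudoconvex domains \cite{Ab90,Ab91} and studied the polydisc \cite{Ab98}. Abate and Tauraso \cite{AT} treated scalar functions on convex domains of finite type, under some further hypotheses.

The most general result for convex domains is due to Arosio and Fiacchi. Recall that a convex domain is {\sl $\C$-proper} if it contains no complex affine line. A boundary point has {\sl locally finite type} if, for some $L\geq2$, the boundary is of class $C^L$ and of line type at most $L$ near it. We write $k_D$ for the Kobayashi distance, $\delta_D$ for the distance from the boundary and $n_\xi$ for the outer unit normal at $\xi$. A map $f\colon D\to D'$ has {\sl finite dilation} at $\xi$ if $\liminf_{z\to\xi}[k_D(p,z)-k_{D'}(p',f(z))]<+\infty$, where $p,p'$ are base-points. The symbol $O_K$ refers to boundedness in Kor\'anyi-type regions, and $o_{K'}$ to restricted convergence; see Section~\ref{secK}.

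\begin{theorem}[Arosio--Fiacchi {\cite[Theorems 1.3 and 12.1]{AF}}]\label{AF}
Let $D\subset\C^d$ and $D'\subset\C^q$ be $\C$-proper convex domains. Let $\xi\in\partial D$ and $\eta\in\partial D'$ have locally finite type, with multitypes $(m_j)$, $(n_i)$ and orthonormal multitype bases $(v_j)$, $(u_i)$, where $v_0=n_\xi$ and $u_0=n_\eta$. Let $f\colon D\to D'$ be holomorphic, with finite dilation and $K$-limit $\eta$ at $\xi$. Then
\begin{equation}\label{AFO}
\langle df_z(v_j),u_i\rangle=O_K\big(\delta_D(z)^{\frac1{n_i}-\frac1{m_j}}\big)\quad\text{for all } i,j,
\end{equation}
and
\begin{itemize}
\item[(i)] $\langle df_z(n_\xi),n_\eta\rangle$ has a positive $K'$-limit;
\item[(ii)] $\langle df_z(v_j),n_\eta\rangle=o_{K'}\big(\delta_D(z)^{1-1/m_j}\big)$ for $j\geq1$;
\item[(iii)] $\langle df_z(n_\xi),u_i\rangle=o_{K'}\big(\delta_D(z)^{1/n_i-1}\big)$ for $i\geq1$.
\end{itemize}
\end{theorem}

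When $D'$ is bounded and of finite type, the existence of the $K$-limit is part of their conclusion. Their proof depends on finite type through Gromov hyperbolicity and scaling to polynomial models. For points of infinite type, \cite{AF} contains a decay estimate for tangential derivatives of scalar functions, obtained by inscribing domains of finite type.

We improve Theorem~\ref{AF} in two respects. We remove the finite type assumption together with the smoothness of the boundary. We also replace (ii) and (iii) by quantitative estimates, which are stronger at points of finite type and remain true where (ii) and (iii) fail.

\begin{definition}
Let $D$ be a convex domain. A point $\xi\in\partial D$ is a {\sl Dini point} if $D$ has only one real supporting hyperplane at $\xi$ and, for some $\varepsilon>0$,
\[
\int_0^\varepsilon\frac{h_\xi(y)}{y^2}\,dy<+\infty,\qquad h_\xi(y):=\inf\{x>0:\ \xi-(x\pm iy)n_\xi\in D\text{ for both signs}\}.
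\]
A {\sl Dini majorant} is a non-decreasing function $E\colon(0,+\infty)\to[0,+\infty)$ such that $\int_0^1E(t)t^{-2}dt<+\infty$. In particular $E(t)=o(t)$ as $t\to0$.
\end{definition}

The integral condition involves only the complex normal line. It holds at every point of a $C^{1,\varepsilon}$ boundary, and at every point with an interior tangent ball. By Alexandrov's theorem, almost every boundary point of any convex domain is a Dini point. In dimension one we recover the classical criterion for the Riemann map of a convex domain to have a finite non-zero angular derivative \cite[Section V.5]{GM}.

\begin{definition}
Let $f\colon D\to D'$ be holomorphic. We say that $(\xi,\eta)\in\partial D\times\partial D'$ is a {\sl contact pair} for $f$ if there is a sequence $(z_n)$ in $D$ such that
\begin{equation}\label{contact}
z_n\to\xi,\qquad f(z_n)\to\eta,\qquad \Lambda:=\sup_n\,[k_D(p,z_n)-k_{D'}(p',f(z_n))]<+\infty.
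\end{equation}
\end{definition}

This does not depend on the base-points. If $D'$ is bounded, every point of finite dilation belongs to a contact pair.

In the absence of a multitype we measure the domains by the affine discs they contain. Let $T_\xi$ be the complex tangent space at $\xi$, let $\pi_\xi$ be the orthogonal projection onto it, and let $\sigma_\xi(t):=\xi-tn_\xi$. Put
\begin{align*}
r_D(z,v)&:=\sup\{r>0:z+r\D v\subset D\},\\
R_D(z,u)&:=\sup\{|\langle v,u\rangle|:z+\D v\subset D\},\\
\Phi_\xi(v)&:=\inf\{x>0:\sigma_\xi(x)+\overline\D v\subset D\}\in[0,+\infty],\qquad v\in T_\xi,\\
\omega_D(z,v)&:=\delta_D(z)-\frac1{2\pi}\int_0^{2\pi}\delta_D(z+e^{i\theta}v)\,d\theta\geq0,\qquad z+\overline\D v\subset D.
\end{align*}
At a point of locally finite type, both $r_D(\sigma_\xi(t),v_j)$ and $R_D(\sigma_\xi(t),v_j)$ are comparable to $t^{1/m_j}$, and $\Phi_\xi(\sum a_jv_j)$ is comparable to $\sum|a_j|^{m_j}$ near $0$. The function $\omega_D$ is a modulus of complex convexity, in the spirit of \cite{DGT}.

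\begin{theorem}\label{main}
Let $D\subset\C^d$ and $D'\subset\C^q$ be $\C$-proper convex domains, and let $\xi\in\partial D$, $\eta\in\partial D'$ be Dini points. Let $f\colon D\to D'$ be a holomorphic map with contact pair $(\xi,\eta)$. Then the functions
\[
\frac{\langle f(z)-\eta,n_\eta\rangle}{\delta_D(z)},\qquad\frac{\delta_{D'}(f(z))}{\delta_D(z)},\qquad\frac{\delta_D(z)}{\delta_{D'}(f(z))}
\]
are $O_K(1)$. If $\partial D'\cap(\eta+T_\eta)=\{\eta\}$, then $f$ has $K$-limit $\eta$. Uniformly in $u\neq0$ and $v\neq0$,
\begin{equation}\label{mainO}
\langle df_z(v),u\rangle=O_K\left(\frac{R_{D'}(f(z),u)}{r_D(\sigma_\xi(\delta_D(z)),v)}\right),\qquad R_{D'}(f(z),n_\eta)=O_K(\delta_D(z)).
\end{equation}
Moreover, there are $C>0$ and a Dini majorant $E$ such that
\begin{itemize}
\item[(i)] $\langle df_z(n_\xi),n_\eta\rangle$ has a $K'$-limit $\alpha\in(0,+\infty)$;
\item[(ii)] $|\langle df_{\sigma_\xi(t)}(v),n_\eta\rangle|\leq C\big(\Phi_\xi(v)+E(t)\big)$ for all $v\in T_\xi$ and all small $t$;
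\item[(iii)] $\omega_{D'}\big(f(\sigma_\xi(t)),\tfrac t8\,df_{\sigma_\xi(t)}(n_\xi)\big)\leq E(t)$ for all small $t$.
\end{itemize}
\end{theorem}

In the setting of Theorem~\ref{AF} the map $f$ preserves $K$-regions \cite[Section 10]{AF}, so that \eqref{mainO} becomes \eqref{AFO}. In general the $K$-limit of $f$ need not exist, and the point $f(z)$ in \eqref{mainO} cannot be replaced by a point of the normal at $\eta$ (Example~\ref{exflat}). For $C^{1,1}$ domains, both the hypothesis and the value of $\alpha$ take the form that they have in Rudin's theorem.

\begin{corollary}\label{C11}
Let $D$ and $D'$ be bounded convex domains with $C^{1,1}$ boundary, let $f\colon D\to D'$ be holomorphic, and let $\xi\in\partial D$ satisfy
\[
\lambda:=\liminf_{z\to\xi}\frac{\delta_{D'}(f(z))}{\delta_D(z)}<+\infty.
\]
Let $\eta$ be a limit point of $f$ along a sequence realizing this lower limit. Then Theorem~\ref{main} applies, and $\alpha=\lambda$.
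\end{corollary}

For domains of finite type the equality $\alpha=\lambda$ also follows from \cite{AF} and \cite[Theorem 1.2]{ABF}. Our next result makes (ii) and (iii) explicit at points of finite type.

\begin{theorem}\label{finite}
Under the assumptions of Theorem~\ref{AF} there is a Dini majorant $E$ such that, for small $t$,
\begin{equation}\label{finiteeq}
\sum_{j=1}^{d-1}\big|\langle df_{\sigma_\xi(t)}(v_j),n_\eta\rangle\big|^{\frac{m_j}{m_j-1}}+\sum_{i=1}^{q-1}\big|t\,\langle df_{\sigma_\xi(t)}(n_\xi),u_i\rangle\big|^{n_i}\leq E(t).
\end{equation}
Conversely, given any Dini majorant $E$, any prescribed term on the left can be made equal to a positive constant times $E(t)$ at $t=2^{-k}$ for all large $k$. This is achieved by a function on a complex ellipsoid for the first sum, and by a disc in any given $D'$ for the second.
\end{theorem}

Along the normal, (ii) and (iii) of Theorem~\ref{AF} say exactly that the left-hand side of \eqref{finiteeq} is $o(t)$. Theorem~\ref{finite} shows that the normalized mixed entries, sampled at $t=2^{-k}$, belong to $\ell^{m_j/(m_j-1)}$ and $\ell^{n_i}$ respectively. For maps between balls it gives
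\[
\int_0^1\frac{|\langle df_{t\xi}(v_j),\eta\rangle|^2}{(1-t)^2}\,dt<+\infty,\qquad\int_0^1|\langle df_{t\xi}(\xi),u_i\rangle|^2\,dt<+\infty\qquad(i,j\geq1).
\]
We have not found these refinements of Rudin's theorem in the literature.

One may ask whether the little-$o$ estimates survive as they stand at points of infinite type. With $\kappa$ denoting the Kobayashi--Royden metric, their type-free formulations are
\begin{align}
\langle df_z(v),n_\eta\rangle&=o_{K'}\left(\frac{\delta_D(z)}{r_D(\sigma_\xi(\delta_D(z)),v)}\right)\quad\text{uniformly in }v\in T_\xi\setminus\{0\},\label{o2}\\
\kappa_{D'}\big(\sigma_\eta(\delta_D(z)),\pi_\eta df_z(n_\xi)\big)&=o_{K'}\big(1/\delta_D(z)\big).\label{o3}
\end{align}
We call $D$ {\sl symmetric at $\xi$} if it is invariant under the maps $\xi+\zeta n_\xi+v\mapsto\xi+\bar\zeta n_\xi+\mu v$, where $v\in T_\xi$ and $|\mu|=1$. Let $\H$ be the right half-plane.

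\begin{theorem}\label{sharp}
Let $D$ and $D'$ be $\C$-proper convex domains.
\begin{itemize}
\item[(a)] Let $\partial D'$ be $C^\infty$ near $\eta$. Then \eqref{o3} holds for every holomorphic $f\colon\H\to D'$ with contact pair $(0,\eta)$ if and only if $\eta$ has finite type.
\item[(b)] Let $\xi\in\partial D$ be a Dini point. Then \eqref{o2} holds for every $f$ as in Theorem~\ref{main}, provided that for some $M>1$
\begin{equation}\label{nabla}
\Phi_\xi(v/M)\leq\Phi_\xi(v)/(2M)\quad\text{whenever $\Phi_\xi(v)$ is small enough.}
\end{equation}
If $D$ is symmetric at $\xi$, this condition is also necessary. It fails at a point of symmetry of some bounded strictly convex domain in $\C^2$ with $C^\infty$ boundary.
\item[(c)] There are a bounded convex domain $D\subset\C^2$ with a unique supporting hyperplane at $\xi$ and a holomorphic $f\colon D\to\H$ with contact pair $(\xi,0)$ such that $df_z(n_\xi)$ has no limit along the normal.
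\end{itemize}
\end{theorem}

Thus the Dini condition cannot be omitted, even if the value $\alpha=0$ is allowed. We do not claim that it is necessary at each individual point when $d\geq2$. We also do not have a necessary and sufficient condition for \eqref{o2} in non-symmetric domains.

Our proofs use convexity directly. The Julia lemma comes from an inequality for $k_D$ along Euclidean segments (Lemma~\ref{star}), which in dimension one can be deduced from the Marx--Strohh\"acker theorem \cite{Str}. Estimate (ii) comes from the Schwarz lemma applied to the midpoint of two discs, and estimate (iii) from the Riesz measure of $\delta_{D'}$ along a disc. Finite type and smoothness have recently been removed from other boundary theorems on convex domains; see \cite{LQWZ} for Burns--Krantz rigidity and \cite{Nik} for visibility. Corner points are not covered here. They behave differently already in the bidisc \cite{AMY}.

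\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item The canonical basis of $\C^d$ is $(e_j)_{j=0}^{d-1}$, and we write $z=(z_0,w)\in\C\times\C^{d-1}$.
\item $\H=\{\Re\zeta>0\}$, and $\kappa_\H(\zeta,v)=|v|/\Re\zeta$. Thus $k_\H(1,t)=|\log t|$ and $\kappa_\D(0,1)=2$, as in \cite{AF}.
\item $B_D(z,M)$ is the Kobayashi ball of center $z$ and radius $M$.
\item $t_k=2^{-k}$ and $P_k(\zeta)=\zeta/(\zeta+t_k)$ for $k\geq0$. On $\H$ we have $|P_k|\leq\min\{1,|\zeta|/t_k\}$ and $\Re P_k>|\zeta|^2/|\zeta+t_k|^2$.
\item The letters $c,C$ denote positive constants which may change from line to line.
\end{itemize}

Let $D$ be a $\C$-proper convex domain. It is complete hyperbolic. By Lempert's theorem, any two of its points lie on a complex geodesic, and every complex geodesic has a holomorphic left inverse; see \cite{Lem}, \cite[Chapter 11]{JP} and \cite{BS}. If $F\colon D\to\H$ is holomorphic, the Schwarz--Pick lemma gives
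\begin{equation}\label{harnack}
\max\left\{\frac{\Re F(z)}{\Re F(z')},\frac{|F(z)|}{|F(z')|}\right\}\leq e^{k_D(z,z')},\qquad|dF_z(v)|\leq\Re F(z)\,\kappa_D(z,v).
\end{equation}
Let $L$ range over the complex affine functions with $\|dL\|=1$ and $\Re L>0$ on $D$. Then $D$ is the intersection of the half-spaces $\{\Re L>0\}$, and
\[
\delta_D(z)=\inf_L\Re L(z),\qquad\frac1{r_D(z,v)}=\sup_L\frac{|dL(v)|}{\Re L(z)}.
\]
Hence $\delta_D$ is concave, and the logarithms of $\delta_D$, $r_D(\cdot,v)$ and $R_D(\cdot,u)$ are $1$-Lipschitz with respect to $k_D$. We also obtain Graham's estimate \cite{Gr}
\begin{equation}\label{graham}
1/r_D(z,v)\leq\kappa_D(z,v)\leq2/r_D(z,v).
\end{equation}

\begin{lemma}\label{defect}
Let $\phi\colon\H\to\H$ be holomorphic. Then $s\phi(s)$ has a limit in $[0,+\infty)$ as $s\to0^+$. If $\Re\phi(s)=O(s)$ as $s\to0^+$, then the function
\[
A_\phi(s):=\Re\big(\phi(s)-s\phi'(s)\big),\qquad s>0,
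\]
is non-negative and bounded above by a Dini majorant.
\end{lemma}

\begin{proof}
Let $\mu$ be the Herglotz measure of $\phi$, so that $\Re\phi(s)=bs+\int_\R s(s^2+y^2)^{-1}d\mu(y)$ with $b\geq0$. The first assertion is classical, the limit being $\mu(\{0\})$. If $\Re\phi(s)=O(s)$, then $\int y^{-2}d\mu<+\infty$ by monotone convergence. Moreover
\[
A_\phi(s)=\int_\R\frac{2s^3}{(s^2+y^2)^2}\,d\mu(y)\leq\int_\R\frac{s^2}{|y|(s^2+y^2)}\,d\mu(y)=:E(s).
\]
The function $E$ is non-decreasing, and $\int_0^\infty E(s)s^{-2}ds=\frac\pi2\int y^{-2}d\mu$.
\end{proof}

\section{Dini points}

Let $\xi$ be a Dini point of a $\C$-proper convex domain $D$. After an affine unitary change of variables we have $\xi=0$ and $n_\xi=-e_0$; we then speak of {\sl adapted coordinates}. In such coordinates $\sigma(t):=\sigma_\xi(t)=te_0$. Since the supporting hyperplane is unique, the domains $\tau^{-1}D$ increase to the half-space $\{\Re z_0>0\}$ as $\tau\downarrow0$. In particular $\delta_D(\sigma(t))/t\to1$.

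Fix $t_*,r_*>0$ such that $D$ contains the Euclidean ball of center $\sigma(t_*)$ and radius $r_*$. For $t,t'\in(0,t_*]$ we have $ct\leq\delta_D(\sigma(t))\leq t$, and hence $k_D(\sigma(t),\sigma(t'))\leq C|\log(t/t')|$. By convexity,
\begin{equation}\label{vertical}
(x+iy,w)\in\overline D,\quad\|(y,w)\|<r_*,\quad x<x'\leq t_*\quad\Longrightarrow\quad(x'+iy,w)\in D.
\end{equation}
The function $\Phi_\xi$ is convex, finite near $0$, and satisfies $\Phi_\xi(\mu v)=\Phi_\xi(v)$ for $|\mu|=1$. Taking convex combinations with $\sigma(t_*)$ we see that, for $t\leq t_*/2$ and $v\in T_\xi$,
\begin{equation}\label{Phir}
r_D(\sigma(t),v)>1\ \Longrightarrow\ \Phi_\xi(v)\leq t,\qquad\quad\Phi_\xi(v)<t\ \Longrightarrow\ r_D(\sigma(t),v)\geq\tfrac12.
\end{equation}

Let $\Omega:=\{\zeta\in\C:\zeta e_0\in D\}$. The integral condition is used only through the following construction.

\begin{lemma}\label{chi}
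There are $\vartheta\in(0,1)$ and a holomorphic function $\tilde\chi\colon\H\cap\D\to\Omega$ such that
\[
\tilde\chi(\zeta)-\vartheta\Re\zeta\in\overline\Omega\qquad\text{for all }\zeta\in\H\cap\D.
\]
On $(0,1)$ the function $\tilde\chi$ is real and increasing, and as $s\to0^+$ we have $\tilde\chi(s)\to0$ and $\tilde\chi'(s)\to c_0\in(0,+\infty)$.
\end{lemma}

\begin{proof}
The function $h=h_\xi$ is even and convex. Put $y_k:=9h(2\vartheta t_k)$. Then
\[
\sum_{k\geq0}\frac{y_k}{t_k}\leq36\vartheta\int_0^{4\vartheta}\frac{h(y)}{y^2}\,dy\leq\vartheta
\]
if $\vartheta$ is small. We also require $2\vartheta<\min\{1,r_*,t_*\}$. Define $\tilde\chi(\zeta):=\vartheta\zeta+\sum_ky_kP_k(\zeta)$, so that $|\tilde\chi(\zeta)|\leq2\vartheta|\zeta|$. If $t_k/2<|\zeta|\leq t_k$, then $\Re P_k(\zeta)\geq1/9$, and therefore
\[
\Re\tilde\chi(\zeta)-\vartheta\Re\zeta\geq h(2\vartheta t_k)\geq h(\Im\tilde\chi(\zeta)).
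\]
By \eqref{vertical}, $\tilde\chi(\zeta)-\vartheta\Re\zeta\in\overline\Omega$ and $\tilde\chi(\zeta)\in\Omega$. Finally $\tilde\chi'(s)=\vartheta+\sum y_kt_k(s+t_k)^{-2}$ tends to $c_0=\vartheta+\sum y_k/t_k$.
\end{proof}

From now on we set
\[
\chi\colon\H\to\Omega,\qquad\chi(\zeta):=\tilde\chi\big(\zeta/(1+\zeta)\big).
\]
This function is real and increasing on $(0,+\infty)$, with $\chi(s)\sim c_0s$ and $\chi'(s)\to c_0$ as $s\to0^+$. Using the disc $\chi e_0$ we get
\begin{equation}\label{loggrowth}
k_D(\sigma(t_*),\sigma(t))\leq\log(1/t)+C,\qquad0<t\leq t_*.
\end{equation}

\begin{lemma}\label{mass}
Let $G\colon D\to\H$ be holomorphic. There is $m\in[0,+\infty)$ such that $\tau G(\tau z)\to m/z_0$ as $\tau\to0^+$, locally uniformly on $\{\Re z_0>0\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{defect}, applied to $G(\chi e_0)$, shows that $tG(te_0)$ has a limit $m\in[0,+\infty)$. The functions $\tau G(\tau\,\cdot)$ have positive real part and are bounded at $e_0$, so they form a normal family. Every limit has non-negative real part on $\H\times\C^{d-1}$, and so does not depend on $w$, by Liouville's theorem. It equals $m/z_0$ for $z_0>0$, and hence everywhere.
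\end{proof}

\section{$K$-convergence and the Lindel\"of principle}\label{secK}

\begin{definition}
Let $\xi$ be a Dini point of $D$. The {\sl $K$-regions} with vertex $\xi$ are the sets
\[
A_\xi(M):=\bigcup_{0<t\leq t_*}B_D(\sigma(t),M),\qquad M>0.
\]
We write $g=O_K(h)$ if, for every $M$, the quotient $g/h$ is bounded on the part of $A_\xi(M)$ where $\delta_D$ is small enough. A sequence $z_n\to\xi$ {\sl $K$-converges} if it lies in a $K$-region. It {\sl $K'$-converges} if, in addition, its Kobayashi distance from $D\cap(\xi+\C n_\xi)$ tends to $0$. The notions of $K$-limit, $K'$-limit and $o_{K'}$ are defined accordingly.
\end{definition}

At points of locally finite type these notions agree with those of \cite{AF}, by \cite[Lemma 6.9, Proposition 7.4 and Theorem 7.9]{AF}. Since the domains $\tau^{-1}D$ exhaust a half-space, every non-tangential sequence $K'$-converges. If $z\in B_D(\sigma(t),M)$, then $\delta_D(z)$ is comparable to $t$. Thus
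\begin{equation}\label{tube}
k_D\big(z,\sigma(\delta_D(z))\big)=O_K(1).
\end{equation}

We need the following version of the Lindel\"of principle, in which the function may vary along the sequence. The argument goes back to \v Cirka \cite{Cirka}.

\begin{lemma}\label{lindelof}
Let $(z_n)$ $K'$-converge to $\xi$, and put $\tau_n:=\delta_D(z_n)$. Let $b_n\colon D\to\C$ be holomorphic functions such that, for all $M,s>0$,
\[
\limsup_{n\to\infty}\sup_{B_D(\sigma(\tau_n),M)}|b_n|<+\infty,\qquad\lim_{n\to\infty}b_n(\sigma(s\tau_n))=b.
\]
Then $b_n(z_n)\to b$.
\end{lemma}

\begin{proof}
Choose $\zeta_n$ with $k_D(z_n,\tau_n\zeta_ne_0)\to0$. By \eqref{tube} the distances $k_\H(\zeta_n,1)\leq k_D(\tau_n\zeta_ne_0,\tau_ne_0)$ are bounded. On each compact subset of $\H$ the functions $\zeta\mapsto b_n(\tau_n\zeta e_0)$ are eventually defined and uniformly bounded. By Vitali's theorem they converge to $b$ locally uniformly, so $b_n(\tau_n\zeta_ne_0)\to b$.

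Take complex geodesics $\varphi_n\colon\D\to D$ with $\varphi_n(0)=z_n$ and $\varphi_n(\rho_n)=\tau_n\zeta_ne_0$, where $\rho_n\to0$. The functions $b_n\circ\varphi_n$ are eventually uniformly bounded on $\frac12\D$. The Schwarz lemma then gives $b_n(z_n)-b_n(\tau_n\zeta_ne_0)\to0$.
\end{proof}

\section{Julia lemma}

The sequence in \eqref{contact} may approach $\xi$ in an arbitrary way, and we know nothing about the boundary points near $\xi$. The next inequality allows us to pass from that sequence to a segment.

\begin{lemma}\label{star}
Let $D$ be a $\C$-proper convex domain, let $a,b\in D$ and $0<s<1$. Then
\[
e^{k_D(a,(1-s)a+sb)}-1\leq s\big(e^{k_D(a,b)}-1\big).
\]
\end{lemma}

\begin{proof}
We may assume $a=0\neq b$. Let $\varphi\colon\D\to D$ be a complex geodesic with $\varphi(0)=0$ and $\varphi(r)=b$, $0<r<1$, so that $e^{k_D(0,b)}-1=2r/(1-r)$. Put $\gamma:=(1-s)r$ and $\beta(\zeta):=\gamma+(1-\gamma)\zeta$, and define the holomorphic map
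\[
\psi(\zeta):=(1-\gamma)\,\zeta\,\frac{\varphi(\beta(\zeta))}{\beta(\zeta)},\qquad\zeta\in\D.
\]
We claim that $\psi(\D)\subset D$. Let $L$ be complex affine with $\Re L>0$ on $D$, normalized by $L(0)=1$. There is a probability measure $\mu$ on $\partial\D$ such that $L(\varphi(\zeta))=1+\int2u\zeta(1-u\zeta)^{-1}d\mu(u)$. Hence
\[
L(\psi(\zeta))=1+\int\frac{2u(1-\gamma)\zeta}{1-u\beta(\zeta)}\,d\mu(u)=\int\frac{1+g_u(\zeta)}{1-g_u(\zeta)}\,d\mu(u),\qquad g_u(\zeta):=\frac{u(1-\gamma)\zeta}{1-u\gamma}.
\]
Since $|g_u(\zeta)|\leq|\zeta|$, we get $\Re L(\psi(\zeta))>0$, which proves the claim.

Now $\psi(0)=0$, and $\psi(r')=sb$ for $r':=(r-\gamma)/(1-\gamma)$. As $r'/(1-r')=sr/(1-r)$, the lemma follows.
\end{proof}

If $z_n\to\xi\in\partial D$ and $x\in D$, then $k_D(z_n,x)\to+\infty$ and $(1-s)z_n+sx\to\xi+s(x-\xi)\in D$. Lemma~\ref{star} therefore gives
\begin{equation}\label{starlimit}
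\limsup_{n\to\infty}\big[k_D(z_n,\xi+s(x-\xi))-k_D(z_n,x)\big]\leq\log s,\qquad0<s<1.
\end{equation}

In the next statement no assumption is made on the point $\xi$.

\begin{proposition}[Julia lemma]\label{julia}
Let $D,D'$ be $\C$-proper convex domains, and let $f\colon D\to D'$ be holomorphic with contact pair $(\xi,\eta)$, where $\eta$ is a Dini point. For every $p\in D$ there is $C>0$ such that
\[
\big|\langle f(\xi+s(p-\xi))-\eta,n_\eta\rangle\big|\leq Cs,\qquad0<s<1.
\]
\end{proposition}

\begin{proof}
Use adapted coordinates at $\eta$. Let $(z_n)$ and $\Lambda$ be as in \eqref{contact}, and put $y_n:=f(z_n)$. By Lempert's theorem there are holomorphic functions $G_n\colon D'\to\H$ with $G_n(p')=1$ and $G_n(y_n)=e^{k_{D'}(p',y_n)}$. Along a subsequence they converge to a holomorphic function $G\colon D'\to\H$. By \eqref{harnack},
\begin{equation}\label{Gbelow}
\log\Re G(y)\geq-\limsup_{n\to\infty}\big[k_{D'}(y_n,y)-k_{D'}(y_n,p')\big],\qquad y\in D'.
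\end{equation}

Fix $s$ and put $x:=f(\xi+s(p-\xi))$. Since $f$ does not increase distances, \eqref{contact} and \eqref{starlimit} give
\[
\limsup_{n\to\infty}\big[k_{D'}(y_n,x)-k_{D'}(y_n,p')\big]\leq\log s+\Lambda.
\]
Applying \eqref{starlimit} in $D'$ to the sequence $y_n\to0$, we obtain for $0<\tau<1$
\[
\limsup_{n\to\infty}\big[k_{D'}(y_n,\tau x)-k_{D'}(y_n,p')\big]\leq\log\tau+\log s+\Lambda.
\]
Thus $\tau\Re G(\tau x)\geq e^{-\Lambda}/s$ by \eqref{Gbelow}. Letting $\tau\to0$ and using Lemma~\ref{mass}, we find $m\Re(1/x_0)\geq e^{-\Lambda}/s$, where $m$ depends only on $G$. Hence $|x_0|\leq me^\Lambda s$.
\end{proof}

\section{The Julia--Wolff--Carath\'eodory theorem}

We prove Theorem~\ref{main} in three steps. We use adapted coordinates at $\xi$ and at $\eta$, and we write $\sigma=\sigma_\xi$ and $\partial_0=\partial/\partial z_0$. The first component $F$ of $f$ takes values in $\H$, and $\langle df_z(n_\xi),n_\eta\rangle=\partial_0F(z)$. The function $\chi$ is the one associated with $\xi$. By Proposition~\ref{julia},
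\begin{equation}\label{Flinear}
|F(\sigma(t))|\leq Ct,\qquad0<t\leq t_*.
\end{equation}

\subsection{First step: the $K$-estimates and the limit (i)}

By \eqref{Flinear}, \eqref{harnack} and \eqref{tube} we have $F=O_K(\delta_D)$. Both $\delta_{D'}(f(z))$ and $R_{D'}(f(z),n_\eta)$ are at most $\Re F(z)$, so they are $O_K(\delta_D)$ as well. In the other direction, \eqref{loggrowth} and \eqref{tube} give
\[
\log\frac{\delta_{D'}(f(\sigma(t_*)))}{\delta_{D'}(f(z))}\leq k_D(\sigma(t_*),z)\leq\log\frac1{\delta_D(z)}+O_K(1).
\]

Suppose that $\partial D'\cap(\eta+T_\eta)=\{\eta\}$. The closed convex sets $\overline{D'}\cap\{|z_0|\leq\varepsilon\}$ then decrease to $\{\eta\}$, so their diameters tend to $0$. Hence $f$ has $K$-limit $\eta$.

By \eqref{graham} and the definition of $R_{D'}$,
\[
|\langle df_z(v),u\rangle|\leq R_{D'}(f(z),u)\,\kappa_{D'}(f(z),df_z(v))\leq\frac{2R_{D'}(f(z),u)}{r_D(z,v)}.
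\]
By \eqref{tube}, the radii $r_D(z,v)$ and $r_D(\sigma(\delta_D(z)),v)$ are comparable in $K$-regions, uniformly in $v$. This proves \eqref{mainO}. In particular $\partial_0F=O_K(1)$.

Now apply Lemma~\ref{mass} to $G=1/F$. By \eqref{Flinear} the number $m$ is positive. With $\alpha:=1/m$ we obtain
\begin{equation}\label{blowup}
F(\tau z)/\tau\to\alpha z_0\quad\text{locally uniformly on }\{\Re z_0>0\}.
\end{equation}
Differentiating, we get $\partial_0F(\sigma(t))\to\alpha$. Lemma~\ref{lindelof}, with $b_n=\partial_0F$, gives (i).

\begin{remark}
Let $V_D(z)$ be the volume of $\{v:z+\D v\subset D\}$. If $d=q$, the same use of \eqref{graham} gives
\[
|\det df_z|^2=O_K\big(V_{D'}(f(z))/V_D(\sigma(\delta_D(z)))\big).
\]
\end{remark}

\subsection{Second step: proof of (ii)}

Let $v\in T_\xi$ and $x>0$ satisfy $xe_0+\overline\D v\subset D$. We must show that $|dF_{\sigma(t)}(v)|\leq C(x+E(t))$ for small $t$, with $C$, $E$ and the range of $t$ independent of $x$ and $v$. In this step $F$ and its derivatives are evaluated at $\sigma(t)$.

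If $x>t$, multiplying the disc by $t/x$ shows that $r_D(\sigma(t),v)\geq t/x$. Then $|dF(v)|\leq2\Re F\cdot x/t\leq Cx$.

Assume that $x\leq t$. For small $t$ there are $s_1,s_2\in(0,Ct]$ with $\chi(s_1)=t$ and $\chi(s_2)=2t-x$. For $|\mu|=1$, the map
\[
\psi(\zeta):=\frac12\,\chi\Big(s_2\frac{1+\zeta}{1-\zeta}\Big)e_0+\frac12\,(xe_0+\zeta\mu v)
\]
sends $\D$ into $D$, by convexity. It satisfies $\psi(0)=\sigma(t)$ and $\psi'(0)=s_2\chi'(s_2)e_0+\mu v/2$. By the Schwarz--Pick lemma, $|dF(\psi'(0))|\leq2\Re F$. A suitable choice of $\mu$ yields
\[
s_2\chi'(s_2)\,|\partial_0F|+\tfrac12|dF(v)|\leq2\Re F.
\]
Since $s_2\chi'(s_2)=2t-x-A_\chi(s_2)$, this reads
\[
\tfrac12|dF(v)|\leq2\big(\Re F-t|\partial_0F|\big)+\big(x+A_\chi(s_2)\big)|\partial_0F|.
\]
Put $\phi:=F(\chi e_0)$. As $0\leq s_1\chi'(s_1)\leq\chi(s_1)=t$, we have $\Re F-t|\partial_0F|\leq A_\phi(s_1)$. By \eqref{Flinear}, Lemma~\ref{defect} applies to both $\phi$ and $\chi$. So $A_\phi$ and $A_\chi$ are bounded by a common Dini majorant $E_0$. Since $\partial_0F$ is bounded on the normal segment, we conclude that
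\[
|dF(v)|\leq C\big(x+E_0(Ct)\big).
\]
This proves (ii), because $t\mapsto E_0(Ct)$ is a Dini majorant.

\subsection{Third step: proof of (iii)}

Put $\varphi:=f(\chi e_0)\colon\H\to D'$ and $u:=\delta_{D'}\circ\varphi$. The function $u$ is continuous and positive. It is superharmonic, being an infimum of harmonic functions, and $u(s)=O(s)$ as $s\to0^+$. Let $\nu:=-\frac1{2\pi}\Delta u$. By the Riesz decomposition theorem,
\[
u(s)\geq\int_\H\log\left|\frac{s+\bar\zeta}{s-\zeta}\right|d\nu(\zeta).
\]
Dividing by $s$ and using Fatou's lemma, we get $\int_\H|\zeta|^{-2}\Re\zeta\,d\nu(\zeta)<+\infty$. By Fubini's theorem it follows that
\[
E_1(s):=\nu\big(\{\zeta\in\H:|\arg\zeta|\leq\pi/6,\ |\zeta|\leq3s/2\}\big)
\]
is a Dini majorant.

Fix $s>0$. For $0<r\leq s/2$ put
\[
M(r):=u(s)-\frac1{2\pi}\int_0^{2\pi}u(s+re^{i\theta})\,d\theta.
\]
From now on let $r=s/2$. The disc $\{|\zeta-s|\leq r\}$ lies in the set defining $E_1(s)$, so Jensen's formula gives
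\[
M(r)-M(r/3)\leq E_1(s)\log3.
\]
The Poisson kernel $\mathcal P$ of $\D$ at radius $1/3$ is at least $1/2$. Hence $2\mathcal P-1$ is a probability density, and
\[
\varphi\big(s+\tfrac r3e^{i\theta}\big)=\frac12\varphi(s)+\frac12\int_0^{2\pi}\varphi(s+re^{i\tau})\big(2\mathcal P(\theta-\tau)-1\big)\frac{d\tau}{2\pi}.
\]
Applying the concave function $\delta_{D'}$ and averaging in $\theta$, we get $M(r/3)\leq M(r)/2$. Therefore $M(r)\leq2E_1(s)\log3$.

In the same way we use the identity
\[
\varphi(s)+\frac r2e^{i\theta}\varphi'(s)=\int_0^{2\pi}\varphi(s+re^{i\tau})\big(1+\cos(\theta-\tau)\big)\frac{d\tau}{2\pi}.
\]
It shows that the closed disc $\varphi(s)+\frac s4\overline\D\varphi'(s)$ lies in $D'$, and that
\[
\omega_{D'}\big(\varphi(s),\tfrac s4\varphi'(s)\big)\leq M(r)\leq2E_1(s)\log3.
\]

Finally let $t=\chi(s)$ be small. Then $s\leq Ct$ and $s\varphi'(s)=s\chi'(s)\,\partial_0f(\sigma(t))$, with $s\chi'(s)\geq t/2$. By concavity of $\delta_{D'}$, the quantity $\omega_{D'}(z,\mu v)$ is a non-decreasing function of $|\mu|$. This gives (iii), and completes the proof of Theorem~\ref{main}.\qed

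\begin{proof}[Proof of Corollary~\ref{C11}]
The domain $D$ has interior tangent balls of a fixed radius $\rho$, so $k_D(p,z)\leq-\log\delta_D(z)+C$. Also $k_{D'}(p',y)\geq-\log\delta_{D'}(y)-C$. Let $(z_n)$ realize the lower limit, with $f(z_n)\to\eta$. Then \eqref{contact} holds, and $\xi,\eta$ are Dini points. From $\delta_{D'}(f)\leq\Re F$ and \eqref{blowup} we get $\lambda\leq\alpha$.

Conversely, write $z_n=\xi_n-\delta_D(z_n)n_{\xi_n}$ with $\xi_n\in\partial D$. Choose complex affine functions $L_n$ with $\|dL_n\|=1$, $\Re L_n>0$ on $D'$ and $\Re L_n(f(z_n))=\delta_{D'}(f(z_n))$. The supporting hyperplane at $\eta$ is unique, so $\Re L_n\circ f\to\Re F$ locally uniformly. Fix $0<t<\rho$. Applying \eqref{harnack} in the tangent ball at $\xi_n$, we find for large $n$
\[
\frac{\delta_{D'}(f(z_n))}{\delta_D(z_n)}\geq\Big(1-\frac t{2\rho}\Big)\frac{\Re L_n(f(\xi_n-tn_{\xi_n}))}t.
\]
Letting $n\to\infty$ and then $t\to0$ gives $\lambda\geq\alpha$.
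\end{proof}

\section{Points of finite type}

Here we prove \eqref{finiteeq}. The converse part of Theorem~\ref{finite} is proved in the next section. The points $\xi$ and $\eta$ are $C^2$ boundary points, hence Dini points. They form a contact pair, since the dilation is realized along geodesic rays \cite[Proposition 10.10]{AF}. Let $E$ be given by Theorem~\ref{main}. We may assume $E>0$.

Since $v_j$ has line type $m_j$, we have $\Phi_\xi(\mu v_j)\leq C|\mu|^{m_j}$ for small $\mu$. Applying Theorem~\ref{main}(ii) to $v=E(t)^{1/m_j}v_j$ gives
\[
|\langle df_{\sigma(t)}(v_j),n_\eta\rangle|\leq CE(t)^{1-1/m_j}.
\]
This takes care of the first sum.

For the second sum, use adapted coordinates at $\eta$ in which $u_i=e_i$ for $i\geq1$. Put $N(w):=\sum_{i\geq1}|w_i|^{n_i}$ and $L:=\max n_i$. By the normal form recalled in \cite[Section 5]{AF}, the domain $D'$ has a local defining function
\[
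-\Re z_0+H(w)+o(|z_0|+N(w)).
\]
Here $H\geq0$ is a convex polynomial, homogeneous of degree one with respect to the weights $1/n_i$, whose zero set contains no complex line. The signed distance $\varrho$ from $\partial D'$, which equals $-\delta_{D'}$ in $D'$, is of class $C^2$ near $\eta$. Consequently
\begin{equation}\label{signed}
\varrho(z)=-\Re z_0+H(w)+o(N(w))+O(|z_0|\,\|z\|).
\end{equation}

Consider
\[
\beta(w,v):=\frac1{2\pi}\int_0^{2\pi}H(w+e^{i\theta}v)\,d\theta-H(w)\geq0.
\]
If $\beta(w,v)=0$, then the convex polynomial $\zeta\mapsto H(w+\zeta v)$ is affine on $\D$, hence on $\C$. Being non-negative, it is constant. By convexity $H$ then vanishes on $\C v$, so $v=0$. By homogeneity and compactness, for every $K>0$ there is thus $c_K>0$ such that
\begin{equation}\label{betalow}
N(w)\leq KN(v)\quad\Longrightarrow\quad\beta(w,v)\geq2c_KN(v).
\end{equation}

Let $w(t)$ be the tangential part of $f(\sigma(t))$, and put $v(t):=tw'(t)/8$. By \eqref{AFO} we have $N(v(t))=O(t)$. Since $w(t)\to0$, integration gives $N(w(t))=O(t)$. Hence $|z_0|=O(t)$ and $\|z\|=O(t^{1/L})$ on the disc occurring in Theorem~\ref{main}(iii). Combining that estimate with \eqref{signed}, we obtain
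\[
\beta(w(t),v(t))\leq E(t)+Ct^{1+1/L}+o\big(N(w(t))+N(v(t))\big).
\]
Put $E_1(t):=E(t)+t^{1+1/L}$. By \eqref{betalow}, for small $t$ either $N(v(t))<N(w(t))/K$ or $c_KN(v(t))\leq CE_1(t)$. So for every $\varepsilon>0$ there are $T,C_\varepsilon>0$ such that
\begin{equation}\label{absorb}
N(tw'(t))\leq\varepsilon N(w(t))+C_\varepsilon E_1(t),\qquad0<t\leq T.
\end{equation}

It remains to absorb the first term on the right. By Fubini's theorem,
\[
E_2(t):=2\sqrt t\int_0^{2t}E_1(s)s^{-3/2}\,ds
\]
is a Dini majorant. Moreover $E_2\geq E_1$, and $E_2(t)/\sqrt t$ is non-decreasing. Let $B:=\sum_{i\geq1}(2n_i)^{n_i}$ and $\varepsilon:=1/(2B)$. For $\gamma>0$ put
\[
g(t):=E_2(t)+\gamma\sqrt t,\qquad S:=\sup_{0<t\leq T}\frac{N(w(t))}{g(t)}<+\infty.
\]
For $s\leq t\leq T$, \eqref{absorb} gives $N(sw'(s))\leq(\varepsilon S+C_\varepsilon)g(t)\sqrt{s/t}$. Therefore
\[
|w_i(t)|\leq\int_0^t|sw_i'(s)|\,\frac{ds}s\leq2n_i\big((\varepsilon S+C_\varepsilon)g(t)\big)^{1/n_i}.
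\]
It follows that $S\leq B(\varepsilon S+C_\varepsilon)$, that is, $S\leq2BC_\varepsilon$. Letting $\gamma\to0$ we get $N(w(t))\leq2BC_\varepsilon E_2(t)$. Then \eqref{absorb} gives $N(tw'(t))\leq2C_\varepsilon E_2(t)$, which proves \eqref{finiteeq}.\qed

\section{Examples and consequences}

\subsection{Prescribing the mixed entries}

On $\H$ consider the functions
\[
Q_k(\zeta):=\frac{t_k\zeta^2}{(\zeta+t_k)^3},\qquad B_k(\zeta):=\prod_{j\geq0,\ j\neq k}\frac{\zeta-t_j}{\zeta+t_j},\qquad k\geq0.
\]
We have $Q_k(t_k)=1/8$, $|Q_k|<\Re P_k$ and $|Q_k|\leq\min\{t_k/|\zeta|,|\zeta|^2/t_k^2\}$. In particular $\sum_k|Q_k|\leq4$. Moreover
\[
|B_k(t_k)|\geq\beta_0:=\prod_{n\geq1}\Big(\frac{1-2^{-n}}{1+2^{-n}}\Big)^2>0.
\]
Hence the functions $b_k:=\beta_0B_k/B_k(t_k)$ satisfy $|b_k|\leq1$, $b_k(t_k)=\beta_0$, and $b_k(t_j)=0$ for $j\neq k$. Note that a non-decreasing function $E\geq0$ is a Dini majorant if and only if $\sum E(t_k)/t_k<+\infty$.

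\begin{proposition}\label{discs}
Let $\eta$ be a Dini point of $D'$, and let $(w_k)$ be a bounded sequence in $T_\eta$ with $\sum\Phi_\eta(w_k)/t_k<+\infty$. There are $c>0$ and a holomorphic map $\varphi\colon\H\to D'$ with contact pair $(0,\eta)$ such that $t_k\pi_\eta\varphi'(t_k)=cw_k$ for all $k$.
\end{proposition}

\begin{proof}
Use adapted coordinates, and let $\tilde\chi$ and $\vartheta$ be given by Lemma~\ref{chi} at $\eta$. Choose $x_k>0$ with $x_ke_0+\overline\D w_k\subset D'$ and $\sum x_k/t_k<+\infty$. For $0<\varepsilon\leq1/4$ put
\[
\phi:=\varepsilon\sum_kx_kP_k,\qquad w:=\varepsilon\sum_kQ_kb_k^2\,\frac{\zeta-t_k}{\zeta+t_k}\,w_k.
\]
The point $(\varepsilon\sum x_k|Q_k|,w)$ lies in $\overline{D'}$, being a convex combination of $0$ and of points of the discs $x_ke_0+\overline\D w_k$. If $\varepsilon$ is small, then $|\phi|<\min\{1,t_*\}$ and $\|w\|<r_*$ on $\H$. By \eqref{vertical} we then have $(\Re\phi,w)\in D'$. Therefore
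\[
\varphi:=\tfrac12\big(\tilde\chi(\phi),\vartheta w\big)=\tfrac12\big(\tilde\chi(\phi)-\vartheta\Re\phi,0\big)+\tfrac12\,\vartheta\,(\Re\phi,w)
\]
is a holomorphic map into $D'$. We have $w(t_k)=0$ and $t_kw'(t_k)=\varepsilon\beta_0^2w_k/16$. Finally $\varphi(t_k)=\sigma_\eta(s_k)$ with $s_k=O(t_k)$, so the sequence $(t_k)$ satisfies \eqref{contact}.
\end{proof}

If $D$ is symmetric at $\xi$, then by convexity, in adapted coordinates,
\begin{equation}\label{symm}
(z_0,w)\in D,\quad|\mu|\leq1\quad\Longrightarrow\quad(\Re z_0,\mu w)\in D.
\end{equation}

\begin{proposition}\label{functions}
Let $D$ be symmetric at the Dini point $\xi$. Let $x_k>0$ satisfy $\sum x_k/t_k<+\infty$, and let $\ell_k$ be complex linear forms on $T_\xi$ with $|\ell_k|\leq\Phi_\xi+x_k$. There are $c>0$ and a holomorphic function $F\colon D\to\H$ with contact pair $(\xi,0)$ such that $dF_{\sigma(t_k)}=c\,\ell_k$ on $T_\xi$ whenever $t_k\leq t_*$.
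\end{proposition}

\begin{proof}
By \eqref{symm} we have $|\ell_k(w)|\leq\Re z_0+x_k$ for $(z_0,w)\in D$. Hence the series in
\[
F(z_0,w):=z_0+\sum_kx_kP_k(z_0)+\frac15\sum_kQ_k(z_0)b_k(z_0)\ell_k(w)
\]
converge locally uniformly, and $\Re F\geq\frac15\Re z_0>0$. We have $0<F(\sigma(t))\leq Ct$, so $(\xi,0)$ is a contact pair by \eqref{loggrowth}. The last assertion holds with $c=\beta_0/40$.
\end{proof}

Thus Theorem~\ref{main}(ii) is optimal at every Dini point of symmetry, whatever the type.

\begin{proof}[End of the proof of Theorem~\ref{finite}]
Let $E$ be a Dini majorant. For the second sum, apply Proposition~\ref{discs} with $w_k=E(t_k)^{1/n_i}u_i$ for large $k$, and $w_k=0$ otherwise.

For the first sum, take $D=\{|z_0|^2+\sum_{j\geq1}|z_j|^{m_j}<1\}$ and $\xi=e_0$. Then $\Phi_\xi(w)\geq\frac12\sum|w_j|^{m_j}$. By Young's inequality, Proposition~\ref{functions} applies to $\ell_k(w)=\frac12E(t_k)^{1-1/m_j}w_j$ and $x_k=E(t_k)+t_k^2$.
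\end{proof}

When the target is symmetric, the estimates of Theorem~\ref{main} can be expressed through the geometry at $\eta$ alone. By Proposition~\ref{discs}, the second estimate below is optimal.

\begin{proposition}
In Theorem~\ref{main}, let $D'$ be symmetric at $\eta$. Then
\[
R_{D'}(f(z),u)=O_K\big(R_{D'}(\sigma_\eta(\delta_D(z)),u)\big),
\]
and there is a Dini majorant $E$ such that $\Phi_\eta\big(\frac t8\pi_\eta df_{\sigma_\xi(t)}(n_\xi)\big)\leq E(t)$ for small $t$.
\end{proposition}

\begin{proof}
Let $f(z)+\D v\subset D'$, with $v=(v_0,v')$, and put $x:=\Re F(z)$. Then $|v_0|\leq x$. Apply \eqref{symm} to $f(z)+\zeta v$ with $\mu=1$ and to $f(z)-\zeta v$ with $\mu=-1$. Taking the midpoint gives $(x,\zeta v')\in D'$ for $\zeta\in\D$. So $|\langle v,u\rangle|\leq CR_{D'}(\sigma_\eta(x),u)$ when $x$ is small. The first assertion follows, since $x$ is comparable to $\delta_D(z)$ in $K$-regions.

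Next write $f(\chi e_0)=(\phi,w)$, and let $\zeta_\theta:=s(1+\rho e^{i\theta})/(1-\rho e^{i\theta})$ with $s>0$ and $0<\rho<1$. By \eqref{symm}, the points
\[
\big(\Re\phi(\zeta_\theta),\,-\tfrac\mu3(1+2e^{i\theta})\,w(\zeta_\theta)\big),\qquad|\mu|\leq1,
\]
lie in $D'$. Their mean with respect to the probability measure $(1-\cos\theta)\,d\theta/2\pi$ is $\big(\Re(\phi(s)-\rho s\phi'(s)),\,\mu\rho sw'(s)/3\big)$. Letting $\rho\to1$ we get $\Phi_\eta(sw'(s)/4)\leq A_\phi(s)$. We conclude by Lemma~\ref{defect}, setting $t=\chi(s)$ as in the third step above.
\end{proof}

\subsection{The little-$o$ estimates}

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Suppose that $\eta$ has finite type. It then has locally finite type \cite[Section 2]{AF}. By \eqref{contact}, for every $z$ we have
\[
k_{D'}(f(z),f(z_n))-k_{D'}(p',f(z_n))\leq k_\H(z,z_n)-k_\H(p,z_n)+\Lambda.
\]
Both sides converge, the left one to a horofunction at $\eta$ evaluated at $f(z)$ \cite[Theorem 6.10]{AF}. By the Julia lemma of \cite[Proposition 10.6]{AF}, the resulting inequality implies that $f$ has $K$-limit $\eta$. So Theorem~\ref{AF}(iii) applies. It gives \eqref{o3}, because $\kappa_{D'}(\sigma_\eta(t),w)\leq C\sum|w_i|t^{-1/n_i}$ for $w\in T_\eta$.

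Suppose that $\eta$ has infinite type. The sets $\{v\in T_\eta:\Phi_\eta(\mu v)=O(|\mu|^m)\text{ as }\mu\to0\}$ are complex subspaces, they decrease with $m$, and none of them is trivial. Hence they have a common vector $u\neq0$. The function $r(t):=r_{D'}(\sigma_\eta(t),u)$ is concave and positive, hence bounded. By \eqref{Phir}, $r(t)\geq c_mt^{1/m}$ for every $m$.

If for some $j\geq1$ we had $r(t_{k+j})\leq r(t_k)/2$ for all large $k$, then $r(t_k)=O(t_k^{1/j})$, which is impossible. So there are $k_1<k_2<\cdots$ with $r(t_{k_j+j})>r(t_{k_j})/2$. Put $w_{k_j}:=\frac12r(t_{k_j})u$, and $w_k:=0$ for the other indices. By \eqref{Phir} and \eqref{graham},
\[
\Phi_\eta(w_{k_j})\leq2^{-j}t_{k_j},\qquad\kappa_{D'}(\sigma_\eta(t_{k_j}),w_{k_j})\geq\tfrac12.
\]
The map given by Proposition~\ref{discs} violates \eqref{o3} along the sequence $(t_{k_j})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
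Assume \eqref{nabla}. Let $v\in T_\xi$ satisfy $r_D(\sigma(t),v)=2$, so that $\Phi_\xi(v)\leq t$. Applying Theorem~\ref{main}(ii) to $v/M^k$, we get for small $t$ and all $k$
\[
|dF_{\sigma(t)}(v)|\leq C\big(2^{-k}t+M^kE(t)\big).
\]
Since $E(t)=o(t)$, this proves \eqref{o2} along the normal. Now let $(z_n)$ $K'$-converge to $\xi$, put $\tau_n:=\delta_D(z_n)$, and let $v_n\in T_\xi$ satisfy $r_D(\sigma(\tau_n),v_n)=1$. By \eqref{mainO} and the case just proved, Lemma~\ref{lindelof} applies to $b_n(z):=dF_z(v_n)/\tau_n$ with $b=0$. This gives \eqref{o2}.

Suppose that $D$ is symmetric at $\xi$ and that \eqref{nabla} fails for every $M$. For $j\geq1$ choose $v_j\in T_\xi$ such that $x_j':=\Phi_\xi(v_j)$ is positive, $x_j'\to0$, and $\Phi_\xi(2^{-j}v_j)>2^{-j-1}x_j'$. We may assume that the indices $k_j$ defined by $t_{k_j}/2\leq x_j'<t_{k_j}$ are distinct and large. The point $2^{-j}v_j$ is interior to the set where $\Phi_\xi$ is finite. So there is a complex linear form $\ell$ with
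\[
\Phi_\xi(v)\geq\Phi_\xi(2^{-j}v_j)+\Re\ell(v-2^{-j}v_j),\qquad v\in T_\xi.
\]
Taking $v=0$ and $v=v_j$ gives $x_j'/2<\Re\ell(v_j)\leq2x_j'$. Since $\Phi_\xi$ is invariant under multiplication by unimodular numbers, it follows that $|\ell|\leq\Phi_\xi+2^{1-j}x_j'$.

Apply Proposition~\ref{functions} with $\ell_{k_j}=\ell$ and $x_{k_j}=2^{1-j}x_j'$, and with $\ell_k=0$ and $x_k=t_k^2$ for the other indices. We obtain $F$ with $|dF_{\sigma(t_{k_j})}(v_j)|\geq ct_{k_j}$. On the other hand $r_D(\sigma(t_{k_j}),v_j)\geq1/2$ by \eqref{Phir}. So \eqref{o2} fails.

Finally, choose $s_j\downarrow0$ with $s_j/s_{j-1}\to0$ and $2s_j<s_{j-1}$. Let $\psi(0)=\psi'(0)=0$, and let $\psi''$ be a sum of non-negative, non-zero bump functions supported in the intervals $[s_j,2s_j]$. Take them so small that $\psi$ is $C^\infty$ and flat at $0$. On $[2s_j,s_{j-1}]$ the function $\psi$ has constant slope $a_j>0$, and $a_j(s-2s_j)\leq\psi(s)\leq a_js$. Hence, for every $M>1$,
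\[
\liminf_{j\to\infty}\psi(s_j/M)/\psi(s_j)\geq1/M.
\]
This persists if we add to $\psi$ a smooth flat function which is $o(\psi)$ at $0$ and has positive second derivative on $(0,+\infty)$. The domain $\{|z_0|^2+\psi(|z_1|)<1\}$ is then bounded, smooth, strictly convex and symmetric at $\xi=(1,0)$. Since $\Phi_\xi(v)\sim\psi(\|v\|)/2$ as $v\to0$, condition \eqref{nabla} fails.
\end{proof}

\subsection{Two examples}

The first example proves Theorem~\ref{sharp}(c).

\begin{example}
Choose inductively positive numbers $\gamma_k\leq1/10$, $c_k<1$ and $\tau_k$ for $k\geq1$, in this order and all decreasing to $0$, such that
\[
c_k^{-\gamma_k}\geq4^k,\qquad\tau_k\sum_{j\leq k}c_j^{-2}\leq1,\qquad\tau_k^{-\gamma_{k+1}}\leq2.
\]
Put $L_k(z):=z_0+\gamma_kz_1+c_k$ and $S_k:=\{\zeta\neq0:|\arg\zeta|<\pi/(2+2\gamma_k)\}$, and let
\[
D:=\{z\in\C^2:\ \|z\|<2,\ \Re z_0>0,\ L_k(z)\in S_k\text{ for all }k\}.
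\]
Near any point with $\Re z_0>0$, all but finitely many of the conditions $L_k(z)\in S_k$ are automatic. So $D$ is a bounded convex domain. If $\Re v_0>0$, then $v_0+\gamma_kv_1\in S_k$ for all large $k$, and hence $tv\in D$ for small $t>0$. Thus $\{\Re z_0=0\}$ is the only supporting hyperplane at $\xi=0$.

The sector $S_k$ contains $\{\Re\zeta>2\gamma_k|\Im\zeta|\}$. For $\zeta\in\H$ with $|\zeta|<1/100$ we have
\[
\Re\big(\zeta+\gamma_k\sqrt\zeta\big)\geq\gamma_k\sqrt{|\zeta|/2},\qquad\big|\Im\big(\zeta+\gamma_k\sqrt\zeta\big)\big|\leq\sqrt{|\zeta|}/5.
\]
Therefore $(\zeta,\sqrt\zeta)\in D$ for such $\zeta$. It follows that $k_D(p,(t,\sqrt t))\leq\log(1/t)+C$ for small $t$. Define $f\colon D\to\H$ by
\[
\frac1{f(z)}:=\frac1{z_0}+\sum_{k\geq1}2^{-k}L_k(z)^{-1-\gamma_k}.
\]
The series converges locally uniformly, and its terms have positive real part. Since $0<f(t,\sqrt t)\leq t$, the pair $(0,0)$ is a contact pair. On the normal we have $f(t,0)\to0$ and
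\[
\frac t{f(t,0)}=1+\sum_{k\geq1}\frac{2^{-k}t}{(t+c_k)^{1+\gamma_k}}.
\]
This is at least $2^{k-2}$ for $t=c_k$, and at most $3$ for $t=\tau_k$. So $f(t,0)/t$ has no limit as $t\to0$, and neither has $\partial_0f(t,0)$.
\end{example}

\begin{example}\label{exflat}
Let $\psi$ be a smooth convex function which vanishes on $[0,1]$ and is positive on $(1,+\infty)$, and let $D':=\{|z_0|^2+\psi(|z_1|)<1\}$. For any holomorphic $\phi\colon\H\to\H$, the map
\[
f:=\Big(\frac{1-\zeta}{1+\zeta},\frac{1-\phi}{1+\phi}\Big)
\]
sends $\H$ into $D'$. Every radial cluster value $\eta$ of $f$ at $0$ gives a contact pair $(0,\eta)$. For $\phi(\zeta)=\zeta^{i/2}+3$ the map $f$ has no radial limit.

Now take $\phi=\sum_j2^{-j}P_{k_j}$. Then $f$ has radial limit $\eta=(1,1)$, and $t|f_1'(t)|\geq c2^{-j}$ at $t=t_{k_j}$. Since $R_{D'}(\sigma_\eta(t),e_1)\to0$ as $t\to0$, we can choose $k_j$ with $R_{D'}(\sigma_\eta(t_{k_j}),e_1)\leq4^{-j}$. So \eqref{mainO} becomes false if $f(z)$ is replaced by $\sigma_\eta(\delta_D(z))$.
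\end{example}

\begin{thebibliography}{99}

\bibitem{Ab90} M. Abate, {\sl The Lindel\"of principle and the angular derivative in strongly convex domains}, J. Anal. Math. {\bf 54} (1990), 189--228.

\bibitem{Ab91} M. Abate, {\sl Angular derivatives in strongly pseudoconvex domains}, Proc. Sympos. Pure Math. {\bf 52}, Part 2 (1991), 23--40.

\bibitem{Ab98} M. Abate, {\sl The Julia-Wolff-Carath\'eodory theorem in polydisks}, J. Anal. Math. {\bf 74} (1998), 275--306.

\bibitem{AT} M. Abate, R. Tauraso, {\sl The Lindel\"of principle and angular derivatives in convex domains of finite type}, J. Aust. Math. Soc. {\bf 73} (2002), 221--250.

\bibitem{AMY} J. Agler, J. E. McCarthy, N. J. Young, {\sl A Carath\'eodory theorem for the bidisk via Hilbert space methods}, Math. Ann. {\bf 352} (2012), 581--624.

\bibitem{ABF} L. Arosio, F. Bracci, M. Fiacchi, {\sl The pluricomplex Poisson kernel for convex finite type domains}, arXiv:2509.26230.

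\bibitem{AF} L. Arosio, M. Fiacchi, {\sl The Julia-Wolff-Carath\'eodory theorem in convex finite type domains}, arXiv:2407.09199.

\bibitem{BS} F. Bracci, A. Saracco, {\sl Hyperbolicity in unbounded convex domains}, Forum Math. {\bf 21} (2009), 815--826.

\bibitem{Cirka} E. M. \v Cirka, {\sl The Lindel\"of and Fatou theorems in $\C^n$}, Math. USSR Sb. {\bf 21} (1973), 619--641.

\bibitem{DGT} W. J. Davis, D. J. H. Garling, N. Tomczak-Jaegermann, {\sl The complex convexity of quasi-normed linear spaces}, J. Funct. Anal. {\bf 55} (1984), 110--150.

\bibitem{GM} J. B. Garnett, D. E. Marshall, {\sl Harmonic measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{Gr} I. Graham, {\sl Sharp constants for the Koebe theorem and for estimates of intrinsic metrics on convex domains}, Proc. Sympos. Pure Math. {\bf 52}, Part 2 (1991), 233--238.

\bibitem{JP} M. Jarnicki, P. Pflug, {\sl Invariant distances and metrics in complex analysis}, 2nd ed., De Gruyter, Berlin, 2013.

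\bibitem{Lem} L. Lempert, {\sl La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem{LQWZ} C. Lou, J. Qiao, H. Wang, Y. Zhong, {\sl A Burns--Krantz theorem on convex domains}, arXiv:2611.22516.

\bibitem{Nik} N. Nikolov, {\sl Kobayashi visibility of $\C$-strictly convex domains}, arXiv:2612.15852.

\bibitem{Rudin} W. Rudin, {\sl Function theory in the unit ball of $\C^n$}, Springer, Berlin, 1980.

\bibitem{Str} E. Strohh\"acker, {\sl Beitr\"age zur Theorie der schlichten Funktionen}, Math. Z. {\bf 37} (1933), 356--380.

\end{thebibliography}
\end{document}
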